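# Fusion rules and the absence of intermittency in the cascades of two-dimensional turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkioulekas derived the locality and stability of the cascades of two-dimensional turbulence from the fusion rules. The rules remained a conjecture, and the scaling exponents $\zeta_n$ of the inverse cascade were left free to be multifractal. We prove that the Navier-Stokes equations do not allow this freedom. For an inverse energy cascade with power-law structure functions and bounded moments of the viscous dissipation, the fusion rules imply $\zeta_n=n/3$ at every order. Conversely, if correlations decay in space, Kolmogorov scaling implies all the fusion rules. The proof rests on an extension of the third-order flux law to correlations of arbitrarily high order, and it uses no closure. We also show that any intermittency forces the third-order fusion exponent to jump from $1$ to above $5/3$. In the scaling limit of the enstrophy cascade, the fusion rules follow from $\zeta_2=2$, while the accompanying hypothesis of universal isotropy fails.

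## I. Introduction

The inverse energy cascade predicted by Kraichnan [1] shows no measurable intermittency in the experiments of Paret and Tabeling [2] or in the simulations of Boffetta, Celani and Vergassola [3]. This distinguishes it from the energy cascade of three-dimensional turbulence. Kolmogorov scaling is not automatic, however, because coherent vortices can spoil it [4,5]. The theoretical problem is to find the property of the cascade that enforces $\zeta_n=n/3$.

It has long been suggested that an inverse cascade averages over its fast small-scale fluctuations [6]. Yakhot [7] obtained normal scaling from a model of the pressure terms. The field theory of Mayo [8] leaves room for intermittency and identifies no mechanism that would remove it. Mailybaev [9] has recently studied the question through the statistics of multipliers in a cascade model. We know of no derivation of $\zeta_n=n/3$ at all orders that retains the full Navier-Stokes nonlinearity.

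Our starting point is the work of Gkioulekas [10], who adapted the non-perturbative theory of L'vov and Procaccia [11] to two dimensions. Its central assumption concerns a correlation of $n$ velocity differences, of which $p$ have a small separation $r$ and the others a large separation $R$. The *fusion rules* state that this correlation scales as $r^{\xi_{np}}R^{\zeta_n-\xi_{np}}$, where

$$
\xi_{np}=\zeta_p\quad\text{(downscale)},\qquad \xi_{np}=\zeta_n-\zeta_{n-p}\quad\text{(upscale)}. \tag{1}
$$

From the cases $p=2$ and $p=n-2$, Ref. [10] concludes that both cascades are local and that the inverse cascade is stable with respect to forcing. Later papers treat the dissipation scales [12] and repeated applications of the interaction operator [13]. Ref. [13] also corrects the upscale infrared argument by adding an assumption of spatial decorrelation. Throughout this theory the rules (1) are a hypothesis, and the upscale exponents may be multifractal.

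In this paper we show that the upscale rules determine all of the exponents, and that under spatial decorrelation they are *equivalent* to Kolmogorov scaling.

The idea is to multiply the energy balance at scale $r$ by a product $G$ of velocity differences at scale $R$, and only then to average. Since $G$ changes slowly along fluid trajectories, the weighted energy flux is still independent of $r$. This gives $\xi_{n,3}=1$ for every $n$. In a downscale energy cascade that agrees with (1) whatever the exponents are, because $\zeta_3=1$. In an upscale cascade it gives $\zeta_n-\zeta_{n-3}=1$, and convexity leaves only $\zeta_n=n/3$. The main task is to control sweeping, pressure, forcing and dissipation in the weighted balance without assuming that different scales are independent.

Several ingredients are known. The unweighted flux law is due to Bernard, Lindborg and Yakhot [14,7], and rigorous sufficient conditions for it are given in Ref. [15]. The local balance for velocity differences is that of Hill and of Duchon and Robert [16]. Our estimates of the pressure and of large-scale material derivatives are of the kind used in Refs. [17]. Higher-order flux relations have been argued from decoupling assumptions and operator product expansions [18]. Inside a condensate, the local energy transfer equals the injection rate in the quasi-linear approximation [19]. It is also known that the fusion rules take a factorized form for Kolmogorov exponents [20]. What is new here is the estimate of the weighted law at all orders and the theorems about the exponents that follow from it.

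Section II sets up the weighted balance equation, and Section III states the hypotheses and results. Section IV estimates the terms of the equation. Section V derives the exponents and treats the enstrophy cascade. Section VI discusses the scope of the results. Three supporting arguments are given in the appendices.

## II. The weighted balance equations

### A. Preliminaries

We consider a zero-mean velocity field in a periodic box of side $L$, governed by

$$
du+(u\cdot\nabla u+\nabla P)\,dt=-\big[\nu(-\Delta)^{\kappa}+\beta(-\Delta)^{-m}\big]u\,dt+dW,\qquad \nabla\cdot u=0. \tag{2}
$$

Here $\kappa\ge1$ is an integer and $m\ge0$. As in Ref. [10], the forcing is Gaussian, divergence-free and white in time. Taking the forcing scale as the unit of length, we write

$$
\langle dW_i(x)\,dW_l(x')\rangle=2\varepsilon\, C_{il}(x-x')\,dt,\qquad C_{ii}(0)=1,\qquad |C(z)|\le C_0(1+|z|)^{-\gamma}, \tag{3}
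$$

where the last bound holds for $|z|\le L/2$ with some $\gamma\in(0,2)$. The Schwarz inequality gives $|C_{il}|\le1$.

The solution is taken to be statistically stationary and homogeneous, and smooth, with finite moments of all derivatives. Isotropy is not required. The energy balance is $\varepsilon=\varepsilon_{uv}+\varepsilon_{ir}$, where

$$
\varepsilon_{uv}=\nu\langle|\nabla^\kappa u|^2\rangle,\qquad \varepsilon_{ir}=\beta\langle u\cdot(-\Delta)^{-m}u\rangle .
$$

We extend all fields periodically to the plane. We write $\|f\|_a=\langle|f|^a\rangle^{1/a}$ and $v(z)=u(x+z)-u(x)$. The symbol $\nabla$ without a subscript acts on $x$.

An *observable* of order $p$ at scale $r$ is a field

$$
O_r(x)=\int\prod_{k=1}^p\big[u_{i_k}(x+rx_k)-u_{i_k}(x+rx_k')\big]\,d\mu , \tag{4}
$$

where $\mu$ is a fixed finite signed measure on the indices $i_k$ and on a bounded set of points $x_k,x_k'$. When $\mu$ is a point mass, $\langle O_r\rangle$ is a generalized structure function $F_p$ in the sense of Refs. [10,11]. The *flux observable* is the third-order example

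$$
\Lambda_r=\frac1{2\pi}\oint \big(v(re)\cdot e\big)\,|v(re)|^2\,d\theta,\qquad e=(\cos\theta,\sin\theta). \tag{5}
$$

We call an observable $G_R$ *smooth* if each velocity in (4) is averaged with the kernel $R^{-2}g(\cdot/R)$, for a fixed $g\in C_c^\infty$ with unit integral. The support of $g$ may be as small as we like. A smooth observable of order $q$ is a superposition of products

$$
G=\prod_{k=1}^q w_k,\qquad w_k(x)=\int\psi_k^R(y)\cdot u(x+y)\,dy,\qquad \psi_k^R(y)=R^{-2}\psi_k(y/R). \tag{6}
$$

The vector functions $\psi_k$ have zero integral, uniformly bounded supports and uniformly bounded derivatives. By linearity it suffices to prove our estimates for such products. We write $G_k$ for the product with $w_k$ omitted, and $G_{kk'}$ when two factors are omitted.

### B. The balance equations

Define the net energy source at scale $r$ by

$$
\Sigma_r(x)=\frac1{\pi r^2}\int_{|z|<r}\Big[\varepsilon\big(1-C_{ii}(z)\big)-\frac\nu2|\nabla^\kappa v(z)|^2\Big]dz. \tag{7}
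$$

The stationarity of $\langle G|v(z)|^2\rangle$ gives the exact equation (see Appendix A)

$$
\langle\Lambda_rG\rangle=2r\langle\Sigma_rG\rangle+\frac1{2\pi r}\int_{|z|<r}(E_1+E_2+E_3+E_4+E_5)\,dz. \tag{8}
$$

With $v=v(z)$ and $\delta P=P(x+z)-P(x)$, the five terms are

$$
\begin{aligned}
E_1&=\sum_k\langle|v|^2G_kN_k\rangle,\\
E_2&=-2\langle G\,v\cdot\nabla\delta P\rangle,\\
E_3&=\sum_{k<k'}Q_{kk'}\langle|v|^2G_{kk'}\rangle+2\sum_kB_k\cdot\langle v\,G_k\rangle,\\
E_4&=-\nu\sum_k\langle|v|^2G_k(-\Delta)^\kappa w_k\rangle-2\nu\big\langle[\nabla^\kappa(Gv)-G\nabla^\kappa v]:\nabla^\kappa v\big\rangle,\\
E_5&=-\beta\sum_k\langle|v|^2G_k(-\Delta)^{-m}w_k\rangle-2\beta\langle G\,v\cdot(-\Delta)^{-m}v\rangle .
\end{aligned}
$$

Here $N_k$ is the nonlinear rate of change of $w_k$ along a fluid trajectory,

$$
N_k=\int\partial_l\psi^R_{k,i}(y)\,v_i(y)v_l(y)\,dy-\int\psi_k^R(y)\cdot\nabla P(x+y)\,dy, \tag{9}
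$$

and the forcing coefficients are

$$
\begin{aligned}
Q_{kk'}&=2\varepsilon\iint\psi^R_{k,i}(y)\,C_{il}(y-y')\,\psi^R_{k',l}(y')\,dy\,dy',\\
B_{k,i}&=2\varepsilon\int C_{il}(-y)\big[\psi^R_{k,l}(y+z)-\psi^R_{k,l}(y)\big]dy .
\end{aligned} \tag{10}
$$

The sweeping velocity $u(x)$ has cancelled from (8).

## III. The theoretical framework

### A. The hypotheses

To obtain an infinite inertial range we take a sequence of stationary states, labelled by $j$, with $L\to\infty$ and $\beta(1+L^{2m-2})\to0$. The constants $\varepsilon,\kappa,m,C_0,\gamma$ are fixed. The viscosity $\nu\le1$ may stay fixed or tend to zero. The notation $A\lesssim B$ means $A\le cB$ with $c$ independent of $j$ and of all length scales.

**Hypothesis 1 (power laws).** *For each integer $n\ge2$ there is an exponent $\zeta_n$ such that*

$$
\langle|v(z)|^n\rangle\lesssim|z|^{\zeta_n}\quad\text{for all }z,\qquad \liminf_{j\to\infty}\,\langle|v(re)\cdot e|^n\rangle\gtrsim r^{\zeta_n}\quad\text{for } r\ge1,\ |e|=1.
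$$

*Moreover, $\zeta_2>0$ and $\zeta_3<\zeta_2+1$.*

**Hypothesis 2 (upscale transfer).** *We have $\liminf_j\varepsilon_{ir}>0$, and $\nu\|\nabla^\kappa u\|_a^2\lesssim1$ for every finite $a$.*

Hypothesis 1 is the scaling assumption of Appendix D of Ref. [10], with the upper bound extended beyond the inertial range. Its last inequality holds when $\zeta_3=1$, as in that paper, but we do not assume this value. Hypothesis 2 says that a finite fraction of the energy goes upscale and that the local viscous dissipation has bounded moments.

We define $\zeta_a$ for real $a\ge2$ by linear interpolation and set $h_a=\zeta_a/a$. Appendix C shows that $\zeta_a$, together with $\zeta_0=0$, is convex with slope at most $1$. It also shows that $h_a$ is nondecreasing and that

$$
0<h_a<1,\qquad \|v(z)\|_a\lesssim|z|^{h_a}. \tag{11}
$$

By (11) the generalized structure functions are equicontinuous. We pass to a subsequence along which they and the absolute moments converge locally uniformly, and along which $\varepsilon_{ir}$ converges. Unless $j$ is mentioned, averages of observables refer to this limit.

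The next hypothesis is used only in part (b) of Theorem 2. It is a qualitative decorrelation assumption, similar to the one in Ref. [13].

**Hypothesis 3 (decorrelation).** *For every observable $O$ of order $p$ there is a bounded function $\vartheta$, vanishing at infinity, such that*

$$
\big|\langle O_r(x)O_r(x+z)\rangle-\langle O_r\rangle^2\big|\le\vartheta(|z|/r)\,r^{\zeta_{2p}}\qquad (r\ge1).
$$

### B. The fusion rules

Let $2\le p\le n-2$. We say that *the rule $(n,p)$ holds* if there is an $M$ such that, for $r\ge M$ and $R\ge Mr$,

$$
|\langle O_rO'_R\rangle|\lesssim r^{\zeta_n-\zeta_{n-p}}R^{\zeta_{n-p}} \tag{12}
$$

for all observables $O,O'$ of orders $p$ and $n-p$, and the reverse inequality holds for at least one pair. For $p=3$ we require this pair to consist of $\Lambda$ and a smooth observable.

The reverse inequality says that the amplitude of the power law (1) does not vanish. Requiring this of the flux component is the convention under which $\zeta_3=1$ is usually read off from the flux law. Smoothness is a mild requirement. If the rule holds with an amplitude of one sign near some geometry of the large separations, we can average over that neighbourhood.

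### C. Statement of the results

**Theorem 1 (weighted flux law).** *Assume Hypotheses 1 and 2. Let $G$ be a smooth observable of order $q\ge2$, let $3\le a<\infty$, and define $b$ by $2/a+(q+1)/b=1$. Then, for $1\le r\le R$,*

$$
\limsup_{j\to\infty}\big|\langle\Lambda_rG_R\rangle-2r\langle\Sigma_rG_R\rangle\big|\lesssim r^{1+2h_a}R^{(q+1)h_b-1}. \tag{13}
$$

*If $\varepsilon_{uv}\to0$, then $\langle\Sigma_rG_R\rangle$ may be replaced by $\varepsilon[1+O(r^{-\gamma})]\langle G_R\rangle$.*

**Theorem 2 (fusion rules and Kolmogorov scaling).** *Assume Hypotheses 1 and 2.*

*(a) If the rules $(n,3)$ hold for $n\ge5$, then $\zeta_n=n/3$ for all $n\ge2$. Indeed, for every real $a>0$,*

$$
|z|^{a/3}\lesssim\langle|v(z)|^a\rangle\lesssim|z|^{a/3}\qquad(|z|\ge1). \tag{14}
$$

*(b) If Hypothesis 3 also holds, the following statements are equivalent:*

1. *The rules $(n,p)$ hold for all $2\le p\le n-2$.*
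2. *The rules $(n,3)$ hold for all $n\ge5$.*
3. *The rules $(n,n-2)$ hold for all $n\ge5$.*
4. *$\zeta_n=n/3$ for all $n\ge2$.*

*In that case, for observables of orders $p,q\ge2$ and uniformly in $r\ge1$,*

$$
\langle O_rO'_R\rangle=\langle O_r\rangle\langle O'_R\rangle+o(r^{p/3}R^{q/3})\qquad\text{as }R/r\to\infty. \tag{15}
$$

The rules in statement 3 are among those assumed in the locality proof of Ref. [10].

One may prefer to read the fusion rules more weakly, sending both scales to infinity before their ratio is made small. The next theorem covers that reading, and also covers violations of the rules.

**Theorem 3 (gap in the fusion exponent).** *Assume Hypotheses 1 and 2. For $n\ge5$, a smooth observable $G$ of order $n-3$, and $0<\lambda\le1$, let*

$$
\Phi_n(\lambda)=\limsup_{R\to\infty}R^{-\zeta_n}|\langle\Lambda_{\lambda R}G_R\rangle| .
$$

*(a) If $\zeta_n\ne n/3$, then $\Phi_n(\lambda)\lesssim\lambda^{1+2h_n}$, and $1+2h_n>5/3$. Consequently, a lower bound $\Phi_n(\lambda)\gtrsim\lambda^{\xi}$ for small $\lambda$, with any $\xi\le5/3$, implies $\zeta_k=k/3$ for $2\le k\le n$.*

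*(b) Suppose that $3\zeta_5<5(1+\zeta_2)$. If for each $n\ge5$ some $G$ gives $\Phi_n(\lambda)\gtrsim\lambda^{\zeta_n-\zeta_{n-3}}$ for small $\lambda$, then $\zeta_n=n/3$ for all $n\ge2$.*

## IV. Locality and stability of the weighted balance

We now prove Theorem 1. No fusion rule is used in this section. Throughout, $|z|\le r$ and $1\le r\le R$, and we set

$$
\mathcal E=r^{2h_a}R^{(q+1)h_b-1}.
$$

By (8), the bound (13) follows if $|E_1|,\dots,|E_4|\lesssim\mathcal E$ and $E_5\to0$ as $j\to\infty$.

### A. Preliminaries

The case $G=1$ of (8) gives the flux law (see Appendix B)

$$
\langle\Lambda_r\rangle=2\varepsilon_{ir}\,r\,[1+o(1)]\qquad (r\to\infty). \tag{16}
$$

Since $|\langle\Lambda_r\rangle|\lesssim r^{\zeta_3}$, it follows that $\zeta_3\ge1$. Therefore

$$
h_s\ge1/3\qquad\text{for all }s\ge3. \tag{17}
$$

This applies to both $a$ and $b$, since $b>q+1\ge3$.

Because $\psi_k$ and its derivatives have zero integral, we can replace $u(x+y)$ by $v(y)$ in $w_k$ and in its derivatives. Then (11) and the Hölder inequality give

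$$
\|\nabla^lw_k\|_b\lesssim R^{h_b-l},\qquad\|\nabla^lG\|_{b/q}\lesssim R^{qh_b-l}. \tag{18}
$$

Next we decompose the pressure as $P=\sum_\rho P_\rho$. Here $\rho$ runs over the integer powers of $2$, and $P_\rho$ is the smooth Littlewood-Paley projection onto wavenumbers of order $1/\rho$. From $-\Delta P=\partial_i\partial_l(u_iu_l)$ we obtain

$$
P_\rho(x)=\rho^{-2}\int K_{il}(y/\rho)\,(u_iu_l)(x+y)\,dy
$$

with a fixed Schwartz kernel $K$. By incompressibility, $\partial_i\partial_l(u_iu_l)$ is unchanged when a constant vector is subtracted from $u$. We may therefore first move any derivatives onto the kernel and then replace $u(x+y)$ by $v(y)$. For any $s,s'\ge2$ this yields

$$
\|\nabla^lP_\rho\|_c\lesssim\rho^{h_s+h_{s'}-l},\qquad \frac1c=\frac1s+\frac1{s'}. \tag{19}
$$

### B. The interaction term

By (11), the first integral in (9) is $O(R^{2h_b-1})$ in the norm $\|\cdot\|_{b/2}$. For the second integral we use (19) with $s=s'=b$ and distinguish two ranges.

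(a) In the UV range $\rho\le R$, we integrate by parts. The shell $\rho$ contributes $O(R^{-1}\rho^{2h_b})$.

(b) In the IR range $\rho>R$, we subtract $\nabla P_\rho(x)$, which is allowed because $\psi_k$ has zero integral. The shell contributes $O(R\,\|\nabla^2P_\rho\|_{b/2})=O(R\rho^{2h_b-2})$.

Both series converge because $0<h_b<1$, and both are dominated by $\rho\sim R$. Hence

$$
\|N_k\|_{b/2}\lesssim R^{2h_b-1}. \tag{20}
$$

Since $2/a+(q-1)/b+2/b=1$, the Hölder inequality gives

$$
|E_1|\lesssim r^{2h_a}R^{(q-1)h_b}R^{2h_b-1}=\mathcal E .
$$

### C. The pressure term

Here we use (19) with $s=a$ and $s'=b$, so that $1/a+1/c+q/b=1$.

(a) For $\rho\le R$, homogeneity and incompressibility give

$$
-\langle G\,v\cdot\nabla\delta P_\rho\rangle=\langle\delta P_\rho\,v\cdot\nabla G\rangle .
$$

Because $h_a<1$,

$$
\|\delta P_\rho\|_c\lesssim\min(1,r/\rho)\,\rho^{h_a+h_b}\le r^{h_a}\rho^{h_b}.
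$$

By (18), the sum over these shells is bounded by a constant times

$$
r^{2h_a}R^{qh_b-1}\sum_{\rho\le R}\rho^{h_b}\lesssim\mathcal E .
$$

(b) For $\rho>R$ we do not integrate by parts. We have $\|\nabla\delta P_\rho\|_c\lesssim r\rho^{h_a+h_b-2}$, so these shells contribute at most a constant times

$$
r^{1+h_a}R^{qh_b}\sum_{\rho>R}\rho^{h_a+h_b-2}\lesssim(r/R)^{1-h_a}\,\mathcal E .
$$

Thus $|E_2|\lesssim\mathcal E$.

### D. Forcing and dissipation

From (10) we have $|Q_{kk'}|\lesssim1$ and $|B_k|\lesssim r/R$. Therefore

$$
|E_3|\lesssim r^{2h_a}R^{(q-2)h_b}+r^{1+h_a}R^{(q-1)h_b-1}=\mathcal E\,\big(R^{1-3h_b}+r^{1-h_a}R^{-2h_b}\big).
$$

By (17), both terms in the parentheses are at most $1$.

The first term of $E_4$ is $O(r^{2h_a}R^{qh_b-2\kappa})$ by (18). The second is bounded by a sum of terms

$$
\nu\,\|\nabla^lG\|_{b/q}\,\|\nabla^{\kappa-l}v\|_a\,\|\nabla^\kappa v\|_a,\qquad1\le l\le\kappa.
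$$

We use the interpolation inequality $\|\nabla^{\kappa-l}v\|_a\lesssim\|v\|_a+\|\nabla^\kappa v\|_a$. It follows from Taylor's formula for any translation-invariant norm, so its constant does not depend on $L$. By Hypothesis 2, each term is bounded by a constant times

$$
\nu R^{qh_b-1}(r^{h_a}+\nu^{-1/2})\,\nu^{-1/2}\lesssim r^{h_a}R^{qh_b-1}.
$$

Hence $|E_4|\lesssim\mathcal E$.

Finally, Appendix B shows that $\beta\|(-\Delta)^{-m}v(y)\|_2\to0$ uniformly for bounded $y$. The other factors in $E_5$ have bounded moments at fixed $r$ and $R$. The Schwarz inequality gives $E_5\to0$ uniformly in $|z|\le r$.

### E. Summary

These estimates prove (13). If $\varepsilon_{uv}\to0$, the viscous part of $\Sigma_r$ tends to zero in $\|\cdot\|_1$. It is bounded in every higher norm, so it also tends to zero in $\|\cdot\|_2$. The rest of $\Sigma_r$ is deterministic and equals $\varepsilon[1+O(r^{-\gamma})]$ by (3). This completes the proof of Theorem 1. ∎

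We record the form of the theorem that is needed below. Let $0<\eta\le1$ and choose $b=q+1+\eta$ and $a=2b/\eta$. Since the slope of $\zeta$ is at most $1$, we have $(q+1)h_b\le\zeta_{q+1}+\eta$. By Hypothesis 2, all moments of $\Sigma_r$ are bounded uniformly in $r$, so

$$
|\langle\Sigma_rG_R\rangle|\lesssim\|G_R\|_{(q+\eta)/q}\lesssim R^{qh_{q+\eta}}\le R^{\zeta_q+\eta}. \tag{21}
$$

Using $h_a<1$ in (13), we conclude that

$$
|\langle\Lambda_rG_R\rangle|\lesssim rR^{\zeta_q+\eta}\big(1+r^2R^{-d_q}\big),\qquad d_q=1-(\zeta_{q+1}-\zeta_q). \tag{22}
$$

## V. Scaling of the upscale and downscale cascades

### A. The fusion rules exclude intermittency

We first make two observations. For $n\ge5$, the monotonicity of $h$ and (17) give

$$
\zeta_n-\zeta_{n-3}\ge nh_n-(n-3)h_n=3h_n\ge1. \tag{23}
$$

Also, if $h_n=1/3$ for some $n>3$, then $h_3=1/3$. The convex function $\zeta$ then meets its chord over $[0,n]$ at an interior point, so it coincides with the chord. That is,

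$$
\zeta_n=n/3\quad\Longrightarrow\quad\zeta_k=k/3\ \text{ for }2\le k\le n. \tag{24}
$$

Now suppose that the rule $(n,3)$ holds, put $q=n-3$, and suppose that $d_q>0$. We compare the lower bound in the rule with (22) along the curve $R=r^{2/d_q}$. Since $d_q<1$, this curve satisfies $R\ge Mr$ for large $r$. We obtain

$$
r^{\zeta_n-\zeta_q}R^{\zeta_q}\lesssim rR^{\zeta_q+\eta},\qquad\text{and hence}\qquad\zeta_n-\zeta_q\le1+2\eta/d_q .
$$

Since $\eta$ is arbitrary, $\zeta_n-\zeta_{n-3}\le1$. By (23), $h_n=1/3$, and (24) applies.

For $n=5$ the condition $d_2>0$ is part of Hypothesis 1. Thus the single rule $(5,3)$ gives $\zeta_k=k/3$ for $2\le k\le5$. If $n\ge6$ and Kolmogorov scaling is known through order $n-1$, then $d_{n-3}=2/3$, and the rule $(n,3)$ extends it to order $n$. By induction it holds at all integer orders.

The upper bound in (14) follows from the bound at any larger integer order. For $a\ge2$ the lower bound follows from the second moment. For $0<a<2$ it follows from

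$$
\langle|v|^2\rangle\le\langle|v|^a\rangle^{2/(4-a)}\langle|v|^4\rangle^{(2-a)/(4-a)} .
$$

This proves Theorem 2(a). ∎

### B. Violations of the fusion rules

We turn to Theorem 3. Take $a=b=n$ and $r=\lambda R$ in (13), and use (21). For $R\ge1/\lambda$ this gives

$$
R^{-\zeta_n}|\langle\Lambda_{\lambda R}G_R\rangle|\lesssim\lambda R^{1+\eta-(\zeta_n-\zeta_{n-3})}+\lambda^{1+2h_n}.
$$

If $\zeta_n\ne n/3$, then $h_n>1/3$ by (17). By (23), the first term vanishes as $R\to\infty$ when $\eta$ is small. Together with (24), this proves part (a).

For part (b), suppose that $\zeta_5\ne5/3$. Part (a) then requires $\zeta_5-\zeta_2\ge1+2\zeta_5/5$, which contradicts $3\zeta_5<5(1+\zeta_2)$. Hence Kolmogorov scaling holds through order $5$. If it holds through order $n-1$, with $n\ge6$, the bound on the slope gives $\zeta_n-\zeta_{n-3}\le1+2/3$. Part (a) then extends it to order $n$. ∎

### C. Kolmogorov scaling implies the fusion rules

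Assume Hypothesis 3. Let $O$ and $O'$ have orders $p$ and $q$, and suppose only that $h_{2q}=1/3$. We claim that, uniformly in $r\ge1$,

$$
\langle O_rO'_R\rangle-\langle O_r\rangle\langle O'_R\rangle=o\big(r^{\zeta_{2p}/2}R^{q/3}\big)\qquad\text{as }R/r\to\infty. \tag{25}
$$

Let $\bar O$ be the average of $O_r$ over the disc of radius $\rho=\sqrt{rR}$ centred at $x$. Shifting the factors of $O'_R$ one at a time and using (11) with exponent $2q$, we find

$$
\|O'_R(x-y)-O'_R(x)\|_2\lesssim|y|^{1/3}R^{(q-1)/3}.
$$

Homogeneity and the Schwarz inequality then give

$$
|\langle O_rO'_R\rangle-\langle\bar O\,O'_R\rangle|\lesssim r^{\zeta_{2p}/2}R^{q/3}(\rho/R)^{1/3}.
$$

By Hypothesis 3, the variance of $\bar O$ is at most $r^{\zeta_{2p}}$ times the mean of $\vartheta(|y-y'|/r)$ over pairs of points in the disc. This mean tends to zero as $\rho/r\to\infty$. Since $\|O'_R\|_2\lesssim R^{q/3}$, the Schwarz inequality now yields (25).

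We can now prove Theorem 2(b). Statement 1 contains statements 2 and 3, and statement 2 implies statement 4 by part (a). Two implications remain.

*Statement 3 implies statement 4.* The case $n=5$ is the rule $(5,3)$, so $\zeta_k=k/3$ for $k\le5$ by Section V A. In particular $h_4=1/3$, and (25) applies with $q=2$. Take the pair of observables that attains the lower bound in the rule $(n,n-2)$. Divide that bound by $R^{2/3}$ and let $R\to\infty$ at fixed $r$. This gives

$$
r^{\zeta_n-2/3}\lesssim|\langle O_r\rangle|\lesssim r^{\zeta_{n-2}} .
$$

Hence $\zeta_n\le\zeta_{n-2}+2/3$. Induction and (17) give $\zeta_n=n/3$ for all $n$.

*Statement 4 implies statement 1.* In this case (25) becomes (15), and the upper bound (12) is the Hölder inequality. By (15), the lower bound follows if at each order $p\ge2$ there is an observable with $\langle O_r\rangle\gtrsim r^{p/3}$ for large $r$.

For even $p$ we take $(v(re)\cdot e)^p$ and use Hypothesis 1. For $p=3$ we take $\Lambda_r$ and use (16). For odd $p\ge5$ we take $\Lambda_{\lambda r}\,(v(re)\cdot e)^{p-3}$ with a small fixed $\lambda$, and use (15).

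Smoothing any of these with a nonnegative kernel of small relative radius $\delta$ changes its mean by $O(\delta^{1/3}r^{p/3})$. The large-scale observable can therefore be chosen smooth, as the rule with $p=3$ requires. ∎

Two exact laws follow once the exponents are Kolmogorov's. First, if $\varepsilon_{uv}\to0$, Theorem 1 gives, without Hypothesis 3,

$$
\langle\Lambda_rG_R\rangle=2\varepsilon r\,\langle G_R\rangle+O\Big(rR^{q/3}\big[(r/R)^{2/3}+r^{-\gamma}\big]\Big). \tag{26}
$$

Second, under Hypothesis 3, repeated use of (15) and (16) gives a law of order $3N$ with no unknown constant:

$$
\frac{\langle\Lambda_{r_1}\cdots\Lambda_{r_N}\rangle}{r_1\cdots r_N}\longrightarrow(2\varepsilon_{ir})^N . \tag{27}
$$

The limits are taken in the order $r_N\to\infty,\dots,r_1\to\infty$.

### D. The enstrophy cascade

The downscale case is elementary. The picture of a locally linear velocity field and the exponents $\zeta_n=n$ are well known [21]. We record what they imply for the hypotheses of Ref. [10]. Hypotheses 1–3 are not used here.

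Choose scales $r_j$ in the enstrophy range and normalizations $c_j$, and put $U_j(x)=u(r_jx)/c_j$. In this subsection $v$ denotes the differences of $U_j$, and $S_j(z)=\langle|v(z)|^2\rangle$. The normalization absorbs any logarithmic correction.

**Theorem 4.** *Suppose that every moment of $v(z)$ is bounded uniformly in $j$ for bounded $z$. Suppose also that $S_j\to S\not\equiv0$ pointwise, with $S(\lambda z)=\lambda^2S(z)$. Then, along a subsequence, every $F_n$ converges to a multilinear function of its $n$ separation vectors. In particular, the downscale fusion rules hold in this limit with $\xi_{np}=p$. Furthermore, there is a $K>0$ such that, for all $r,R>0$,*

$$
\frac1{2\pi}\oint\Big\langle\big(v(re_\theta)\cdot e_\theta\big)^2\big(v(Re_{\theta+\varphi})\cdot e_{\theta+\varphi}\big)^2\Big\rangle\,d\theta\longrightarrow K\,r^2R^2\,(2+\cos4\varphi), \tag{28}
$$

*where $e_\theta=(\cos\theta,\sin\theta)$.*

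*Proof.* Let $\mu_j$ be the energy spectral measure of $U_j$. Then

$$
\int|e^{ik\cdot z}-1|^4\,d\mu_j(k)=4S_j(z)-S_j(2z)\to0 .
$$

Averaging over $|z|\le1$ gives $\int\min(1,|k|^4)\,d\mu_j\to0$.

Let $A_j=\nabla(g*U_j)(0)$, where $g\in C_c^\infty$ is even and has unit integral. The matrix $A_j$ is traceless and has bounded moments. For fixed $z$,

$$
|e^{ik\cdot z}-1-i(k\cdot z)\hat g(k)|^2\le c(z)\min(1,|k|^4).
$$

It follows that $U_j(z)-U_j(0)-A_jz\to0$ in $\|\cdot\|_2$, and by interpolation in every $\|\cdot\|_a$. Passing to a subsequence along which all moments of $A_j$ converge proves the first claim.

Write $e_\theta\cdot A_je_\theta=\sigma\cos2(\theta-\theta_0)$, and let $\omega$ be the vorticity of $A_j$. Then $\det A_j=\omega^2/4-\sigma^2$ and $|A_j|^2=2\sigma^2+\omega^2/2$. The determinant of a gradient is a divergence, so homogeneity gives $\langle\det A_j\rangle=0$. Hence $\langle\sigma^2\rangle=\langle|A_j|^2\rangle/4$, which has a positive limit because $S\not\equiv0$. Averaging $\sigma^4\cos^22\theta\,\cos^22(\theta+\varphi)$ over $\theta$ gives (28) with $K=\lim\langle\sigma^4\rangle/8>0$. ∎

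The universal isotropy hypothesis of Ref. [10] would make (28) independent of $\varphi$ for $r\ll R$. In fact it varies by a factor of three at every fixed ratio $r/R$, however small.

## VI. Conclusion and Discussion

Ref. [10] argued that the universality expressed by the fusion rules implies locality and stability. We have shown that, in the inverse cascade, it also fixes every scaling exponent, including the value $\zeta_2=2/3$ that corresponds to the $k^{-5/3}$ spectrum. The multifractal upscale cascades admitted by that theory do not occur under our hypotheses. Its infrared locality condition $\zeta_{n+1}\ge\zeta_2+\zeta_{n-1}$ is always an equality, and its margin of stability is the same at every order. Equations (26) and (27) strengthen the stability statement by giving amplitudes that are independent of the form of the forcing.

The converse supplies a derivation of the upscale fusion rules. Given spatial decorrelation, they follow from a statement about ordinary structure functions at a single scale, which is what has been measured [2,3].

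Theorem 3 describes the alternative. Suppose that coherent vortices produce anomalous power laws in an infinite inertial range that obeys Hypotheses 1 and 2. The events that dominate an anomalous moment then carry no energy flux at leading order, and the third-order fusion exponent must exceed $5/3$. The jump does not shrink when the anomaly is small, although a small anomaly needs a long inertial range to become visible. A measurement of $\langle\Lambda_rG_R\rangle$ therefore gives a test for intermittency that differs from fitting high-order exponents.

The results are conditional in two respects. First, like Ref. [10], we assume that a cascade with power-law moments exists, and we do not derive Hypotheses 1–3 from the equations. The moment bound on the viscous dissipation is an assumption that Ref. [10] does not state. Second, we read the rule $p=3$ as giving the true order of magnitude of the flux component. Theorem 1 shows that this component is not identically zero when $\varepsilon_{uv}\to0$, $d_q>0$ and $|\langle G_R\rangle|\gtrsim R^{\zeta_q}$, since the error in (13) is then negligible as $R\to\infty$ for large $a$. Which forcing and dissipation mechanisms select the Kolmogorov alternative remains an open question.

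## Appendix A: Derivation of the weighted balance equations

Subtract (2) at $x$ from (2) at $x+z$. The advection terms combine into $u(x)\cdot\nabla v+v\cdot\nabla_zv$, and $v$ is divergence-free in both $x$ and $z$. Write $\mathcal D=\nu(-\Delta)^\kappa+\beta(-\Delta)^{-m}$. By Itô's formula, the drift of $|v|^2$ is

$$
-u\cdot\nabla|v|^2-\nabla_z\cdot(v|v|^2)-2v\cdot\nabla\delta P-2v\cdot\mathcal Dv+4\varepsilon\big(1-C_{ii}(z)\big).
$$

In the equation for $w_k$ we write the advecting velocity as $u(x+y)=u(x)+v(y)$ and integrate by parts in $y$. The drift of $w_k$ is then $-u\cdot\nabla w_k+N_k-\mathcal Dw_k$. The covariation rate of $w_k$ with $w_{k'}$ is $Q_{kk'}$, and that of $w_k$ with $v$ is $B_k$. The drift of $G$ is therefore

$$
-u\cdot\nabla G+\sum_kG_k(N_k-\mathcal Dw_k)+\sum_{k<k'}Q_{kk'}G_{kk'},
$$

and the covariation rate of $G$ with $|v|^2$ is $2\sum_kG_k\,B_k\cdot v$.

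By stationarity, the mean drift of $G|v|^2$ vanishes. The two sweeping terms add up to $-\langle\nabla\cdot(uG|v|^2)\rangle$, which is zero by homogeneity. Integration by parts gives

$$
\langle Gv\cdot(-\Delta)^\kappa v\rangle=\langle\nabla^\kappa(Gv):\nabla^\kappa v\rangle .
$$

Collecting the remaining terms, we obtain

$$
\nabla_z\cdot\langle G\,v|v|^2\rangle=4\varepsilon\big(1-C_{ii}(z)\big)\langle G\rangle-2\nu\langle G|\nabla^\kappa v|^2\rangle+E_1+\dots+E_5 .
$$

We integrate over $|z|<r$. By the divergence theorem the left side becomes $2\pi r\langle\Lambda_rG\rangle$, which proves (8).

## Appendix B: The sinks and the flux law

Let $e_k=\langle|\hat u_k|^2\rangle$. The energy balance gives $\beta\sum_k|k|^{-2m}e_k\le\varepsilon$. Since $|k|\ge2\pi/L$,

$$
\beta^2\|(-\Delta)^{-m}v(y)\|_2^2\le\varepsilon\,\sup_k\beta|k|^{-2m}\min(4,|k|^2|y|^2)\lesssim\beta(1+L^{2m-2})(1+|y|^2).
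$$

This tends to zero uniformly for bounded $y$.

For $G=1$ the terms $E_1,E_3,E_4$ are absent, $E_2$ vanishes by incompressibility, and $E_5\to0$. It remains to evaluate

$$
\langle\Sigma_r\rangle=\varepsilon_{ir}+O(r^{-\gamma})+\nu\sum_k|k|^{2\kappa}e_k\,\frac{2J_1(|k|r)}{|k|r},
$$

where $J_1$ is the Bessel function. For $|k|>r^{-1/2}$ the Bessel factor is $O(r^{-3/4})$, so these modes contribute $O(\varepsilon r^{-3/4})$. The other modes contribute at most

$$
\sum_{|k|\le r^{-1/2}}|k|^2e_k\lesssim\frac1r\oint\big\langle|v(r^{1/2}e_\theta)|^2\big\rangle\,d\theta\lesssim r^{h_2-1}.
$$

Both contributions vanish as $r\to\infty$, uniformly in $j$. This proves (16).

## Appendix C: Scaling exponent inequalities

The convexity argument is the one in Appendix D of Ref. [10]. By the Hölder inequality, $\log\langle|v(z)|^a\rangle$ is convex in $a$. Inserting the two bounds of Hypothesis 1 and letting $|z|\to\infty$ shows that $\zeta_n$ is convex on $\{0,2,3,\dots\}$, with $\zeta_0=0$. Its piecewise linear extension is then convex, so $h_a$ is nondecreasing and $h_a\ge h_2>0$. The Hölder inequality between consecutive integers gives $\|v(z)\|_a\lesssim|z|^{h_a}$ for real $a\ge2$.

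Homogeneity and the triangle inequality give $\|v(Nz)\|_n\le N\|v(z)\|_n$ for every positive integer $N$. Hence $\zeta_n\le n$. A convex function that obeys this bound for all $n$ has slope at most $1$ everywhere.

Finally, convexity and Hypothesis 1 give $\zeta_2/2\le\zeta_3-\zeta_2<1$. Therefore $\zeta_a\le\zeta_2+a-2<a$, which is the bound $h_a<1$ in (11).

## References

1. R. H. Kraichnan, Phys. Fluids **10**, 1417 (1967).
2. J. Paret and P. Tabeling, Phys. Fluids **10**, 3126 (1998).
3. G. Boffetta, A. Celani and M. Vergassola, Phys. Rev. E **61**, R29 (2000).
4. V. Borue, Phys. Rev. Lett. **72**, 1475 (1994); B. H. Burgess and R. K. Scott, J. Fluid Mech. **811**, 742 (2017).
5. V. J. Valadão, R. M. Pereira, L. Moriconi and G. Boffetta, arXiv:2609.01553; C. K. McCarthy and S. J. Benavides, arXiv:2612.02231.
6. See, for example, G. Falkovich, J. Phys. A **42**, 123001 (2009).
7. V. Yakhot, Phys. Rev. E **60**, 5544 (1999).
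8. J. R. Mayo, *Field theory of the inverse cascade in two-dimensional turbulence*, arXiv:nlin/0410050.
9. A. A. Mailybaev, *Why is the forward cascade intermittent but the inverse cascade not?*, arXiv:2611.37306.
10. E. Gkioulekas, *Locality and stability of the cascades of two-dimensional turbulence*, arXiv:0801.3006.
11. V. L'vov and I. Procaccia, Phys. Rev. Lett. **76**, 2898 (1996); Phys. Rev. E **54**, 6268 (1996).
12. E. Gkioulekas, *Dissipation scales and anomalous sinks in steady two-dimensional turbulence*, arXiv:0903.2863.
13. E. Gkioulekas, *Multi-locality and fusion rules on the generalized structure functions in two-dimensional and three-dimensional Navier-Stokes turbulence*, arXiv:1410.6227.
14. D. Bernard, Phys. Rev. E **60**, 6184 (1999); E. Lindborg, J. Fluid Mech. **388**, 259 (1999).
15. J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, *Sufficient conditions for dual cascade flux laws in the stochastic 2d Navier-Stokes equations*, arXiv:1905.03299.
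16. R. J. Hill, J. Fluid Mech. **468**, 317 (2002); J. Duchon and R. Robert, Nonlinearity **13**, 249 (2000).
17. G. L. Eyink, Physica D **207**, 91 (2005); A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Nonlinearity **21**, 1233 (2008); P. Isett, arXiv:1307.0565.
18. G. Falkovich, I. Fouxon and Y. Oz, arXiv:0909.3404; G. Falkovich and A. Zamolodchikov, J. Phys. A **48**, 18FT02 (2015).
19. A. Frishman, S. Gomé and A. Svirsky, arXiv:2602.20067, and references therein.
20. M. Linkmann, M. Buzzicotti and L. Biferale, arXiv:1805.02413, Sec. 3.2.
21. G. Falkovich and V. Lebedev, Phys. Rev. E **50**, 3883 (1994); G. L. Eyink, Nonlinearity **14**, 787 (2001).
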